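\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Convergence and nonconvergence of payoff-based procedures in traffic games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ra}{\mathsf a}
\newcommand{\rb}{\mathsf b}
\newcommand{\rc}{\mathsf c}
\newcommand{\rg}{\mathsf g}
\newcommand{\ro}{\mathsf o}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ drivers who repeatedly choose among parallel routes. Each driver averages the travel times she has experienced on each route and applies the Logit rule to these averages. For the procedure of Cominetti, Melo and Sorin, and for the adjusted procedure of Bravo, almost sure convergence was known only under conditions that deteriorate with $N$. We prove that, with affine travel times, both procedures converge almost surely under a condition that does not involve the number of players or routes. We then show that neither procedure converges in all traffic games, although these are symmetric potential games and the step sizes vanish. Under the adjusted procedure, on an open set of games and with positive probability, a driver's empirical frequency of a route oscillates forever between almost zero and almost one.
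\end{abstract}

{\bfseries MSC2020 Subject classification:} Primary: 91A26, 91A14; Secondary: 62L20, 34E15

\section{Introduction}
This paper asks whether drivers who only average their own past travel times end up in equilibrium.

A traffic game has a potential (Rosenthal \cite{ros}), and many adaptive rules are known to converge in such games. When the opponents' moves are observed, this holds for stochastic fictitious play (Hofbauer and Sandholm \cite{hs}). When only realized payoffs are observed, one can divide each observation by the probability of the action that produced it, or hold the mixed actions nearly fixed while payoffs are estimated. The first device is used by Leslie and Collins \cite{lc}, and Coucheney, Gaujal and Mertikopoulos \cite{cgm} obtain a payoff-based algorithm that converges in all potential games.

The simplest behavioral rule makes no such correction. A player keeps a perception of each action, as in Sarin and Vahid \cite{sv}, and moves the perception of the action she has just used toward the payoff received. Cominetti, Melo and Sorin \cite{cms} proposed this rule, with Logit choice, as an explanation of equilibrium in traffic. In the adjusted procedure of Bravo \cite{bravo}, each perception is exactly the sample mean of the payoffs obtained with that action. Both papers study networks of parallel routes. Let $\beta$ be the Logit parameter and $\eta$ the largest delay caused by one additional driver. Their almost sure convergence results require $(N-1)\eta\beta$ to be below an absolute constant. Under the much weaker condition $\eta\beta<1$, the equilibrium is unique and locally stable \cite{cms}, and the adjusted procedure reaches it with positive probability \cite[Section 5.2]{bravo}. This leaves two questions, which to our knowledge have remained open. Can almost sure convergence hold under a condition independent of $N$? And does the potential force convergence, to one equilibrium or another, in every traffic game?

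We answer the first question positively for affine travel times: both procedures converge almost surely when $\eta\beta\le1$. Our main result is a negative answer to the second question, again for both procedures. The examples have parallel routes, identical players and a common Logit parameter. For the procedure of \cite{cms}, six routes suffice and the cause is a linear instability. The adjustment in \cite{bravo} removes this kind of instability, since it equalizes the updating rates at equilibrium. Nonconvergence of the adjusted procedure is a global phenomenon, and we obtain it by building a network in which a pulse of congestion circulates forever.

The idea that unequal updating rates couple independent learners is not new. Banchio and Mantegazza \cite{bm} identify it as a source of algorithmic collusion. Carissimo, Nagler and Nax \cite{cnn} report cycles of Q-learners in the Braess network. Goll, Heitzig and Barfuss \cite{ghb} find oscillations of Boltzmann Q-learning in the Prisoner's Dilemma for large discount factors. These oscillations occur with constant step sizes, as does the chaos of multiplicative weights in congestion games \cite{ppp}. Here the step sizes vanish, there is no discounting, and the statements concern the stochastic process itself.

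Our example for the adjusted procedure is very large and has steep travel times. We do not settle almost sure convergence for nonaffine travel times with $\eta\beta<1$, or for affine ones with $\eta\beta>1$. In the latter case we do bound the error in the aggregate flows.

Section~\ref{sec:prelim} collects the tools from stochastic approximation, and Section~\ref{sec:model} defines the two procedures. Section~\ref{sec:conv} treats affine travel times. Section~\ref{sec:non} contains the counterexamples.

\section{Preliminaries}\label{sec:prelim}
Consider a process
\begin{equation}\label{sa}
z_{n+1}-z_n=\tfrac1{n+1}\big(H(z_n)+\xi_{n+1}\big),
\end{equation}
where $H$ is smooth on an open subset $O$ of an affine space and $(\xi_n)$ is a bounded martingale difference sequence for a filtration $(\mathcal F_n)$. Let $\phi$ be the flow of $\dot z=H(z)$ and $\mathcal L(z_n)$ the limit set of the process. A point is \emph{attainable} if each of its neighborhoods is visited with positive probability after any given stage.

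\begin{theorem}\label{tools}
\begin{itemize}
\item[$(a)$] If almost surely $z_n$ eventually stays in a compact subset of $O$, then $\mathcal L(z_n)$ is almost surely nonempty, compact and invariant.
\item[$(b)$] If the basin of an attractor $\mathcal A$ contains an attainable point, then $\PP(\mathcal L(z_n)\subseteq\mathcal A)>0$.
\item[$(c)$] Let $H(z_*)=0$ and let $\Pi$ be the spectral projection of $\nabla H(z_*)$ for the eigenvalues with positive real part. If $\liminf_n\EE(|\Pi\xi_{n+1}|^2\mid\mathcal F_n)>0$ on the event $\{z_n\to z_*\}$, then this event has probability zero.
\end{itemize}
\end{theorem}

For $(a)$ and $(b)$ see Bena\"im \cite[Section 4, Theorems 5.7 and 7.3]{benaim}. Part $(c)$ goes back to Brandi\`ere and Duflo \cite{bd}; we use the corrected version of Raimond and Tarr\`es \cite{rt}.

\begin{definition}
A nonempty compact set $K$ is a \emph{trap} if there are $0<T_0\le T_1$ such that every solution starting in $K$ lies in the interior of $K$ at some time in $[T_0,T_1]$.
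\end{definition}

\begin{lemma}\label{attr}
If $K$ is a trap for $\phi$, there is an attractor whose basin contains $K$ and in which every forward orbit meets $K$.
\end{lemma}
\begin{proof}
The set $C=\phi_{[0,T_1]}(K)$ is compact and forward invariant, and each of its forward orbits meets $K$. It contains the open set $U=\phi_{[0,\infty)}(\operatorname{int}K)$, and $\phi_{T_1}(C)\subseteq U$. Hence $\bigcap_{t\ge0}\phi_t(C)$ is an attractor whose basin contains $C$.
\end{proof}

\begin{remark}\label{persist}
Traps persist under approximation. Let $K$ be a trap for a differential equation or inclusion. Consider a sequence of equations such that any sequence of their solutions starting in $K$ has a subsequence converging uniformly on $[0,T_1]$ to a solution of the limit system. Then $K$ is a trap for all but finitely many of these equations. Indeed, a sequence of solutions that fail to return would have a limit that fails to return. In the same way, a strict inequality satisfied by every limit solution at some time in $[0,T_1]$ is inherited.
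\end{remark}

\section{The model}\label{sec:model}
A \emph{traffic game} has players $i=1,\dots,N$ and a finite set $\mathcal R$ of routes, all available to every player. When $k$ players use route $r$, each receives the payoff $-c^r(k)$, where $c^r(1)\le\dots\le c^r(N)$. We write $\eta=\max_{r,k}\,(c^r(k+1)-c^r(k))$.

Player $i$ holds a perception vector $x^i_n\in\mathbb R^{\mathcal R}$, and $x_0$ is arbitrary. At stage $n+1$ the players draw their routes independently according to the Logit rule
\[
\sigma^{ir}(x_n)=\frac{\exp(\beta x_n^{ir})}{\sum_{r'}\exp(\beta x_n^{ir'})},\qquad\beta>0.
\]
If player $i$ draws $r$ and receives $g^i_{n+1}$, she changes only her perception of $r$. The rules of \cite{cms} and \cite{bravo} are, respectively,
\begin{align}
x^{ir}_{n+1}&=x^{ir}_n+(g^i_{n+1}-x^{ir}_n)/(n+1),\tag{CMS}\label{CMS}\\
x^{ir}_{n+1}&=x^{ir}_n+(g^i_{n+1}-x^{ir}_n)/\theta^{ir}_{n+1},\tag{APD}\label{APD}
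\end{align}
where $\theta^{ir}_n$ counts her uses of $r$ in the first $n$ stages. Her empirical frequencies are $\lambda_n^{ir}=\theta_n^{ir}/n$.

Let $F^{ir}(x)$ be the expected payoff of $r$ to player $i$ when the others play $\sigma(x)$. The continuous dynamics associated with \eqref{CMS} and \eqref{APD} are
\begin{align}
\dot x^{ir}&=\sigma^{ir}\,(F^{ir}-x^{ir}),\label{ode1}\\
\dot x^{ir}&=\frac{\sigma^{ir}}{\lambda^{ir}}\,(F^{ir}-x^{ir}),\qquad\dot\lambda^{ir}=\sigma^{ir}-\lambda^{ir}.\label{ode2}
\end{align}
Their rest points are given by $x=F(x)$ and $\lambda=\sigma(x)$, that is, by the Logit equilibria.

The process \eqref{CMS} has the form \eqref{sa}. So does \eqref{APD} in the coordinates $(\lambda^{ir}x^{ir},\lambda^{ir})$, which are plain time averages. Perceptions are bounded, so the choice probabilities are bounded away from zero and $\liminf_n\lambda_n^{ir}>0$ almost surely. Thus Theorem~\ref{tools}$(a)$ applies to both processes (see \cite[Section 4]{bravo}).

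Multiplying travel times and perceptions by $\beta$, we take $\beta=1$ in all proofs. Adding a constant to all travel times only translates the perceptions, so we allow negative travel times in the constructions.

The next lemma extends an attainability argument from \cite[Section 5.2]{bravo}.

\begin{lemma}\label{reach}
Every attractor of \eqref{ode2} contains the limit set of \eqref{APD} with positive probability.
\end{lemma}
\begin{proof}
Take a complete orbit $(x(t),\lambda(t))$ in the attractor. Since it is bounded,
\[
\lambda^{ir}(0)=\int_{-\infty}^0e^t\sigma^{ir}\,dt,\qquad\lambda^{ir}(0)x^{ir}(0)=\int_{-\infty}^0e^t\sigma^{ir}F^{ir}\,dt.
\]
So $\lambda(0)$ and $x(0)$ are the marginals and the conditional mean payoffs of the distribution $\int_{-\infty}^0e^t\bigotimes_i\sigma^i\,dt$ on route profiles. This distribution is a limit of empirical distributions of arbitrarily long finite histories, each of which has positive probability. Hence $(x(0),\lambda(0))$ is attainable, and Theorem~\ref{tools}$(b)$ applies.
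\end{proof}

\section{Almost sure convergence}\label{sec:conv}
In this section $c^r(k)=a_r+\delta_rk$ with $\delta_r>0$. By Brouwer's theorem there is a symmetric rest point, at which every player has the perception $\hat x$ and the mixed action $\pi$. For a mixed action $p$, put $\chi(p)=\sum_r(p^r-\pi^r)^2/\pi^r$. Let $\psi(u)=e^u-1-u\ge0$.

\begin{lemma}\label{ineq}
If a mixed action is written as $p^r=\tau\pi^re^{u_r}$ with $\tau>0$, then $\chi(p)\le\tau\sum_r\psi(u_r)$.
\end{lemma}
\begin{proof}
Put $t_r=\tau e^{u_r}$ and $k_{rs}=(\sqrt{p^r\pi^s}+\sqrt{p^s\pi^r})^2$. Since $\chi(p)$ is the variance of $t$ under $\pi$,
\[
\chi(p)=\sum_{r<s}\pi^r\pi^s(t_r-t_s)^2=\sum_{r<s}k_{rs}(\sqrt{t_r}-\sqrt{t_s})^2.
\]
From $e^{(u_r+u_s)/2}\ge1+(u_r+u_s)/2$ we get $(\sqrt{t_r}-\sqrt{t_s})^2\le\tau(\psi(u_r)+\psi(u_s))$. Finally, by the inequalities of Minkowski and Cauchy--Schwarz,
\[
\sum_{s\ne r}k_{rs}\le\Big(\sqrt{p^r(1-\pi^r)}+\sqrt{(1-p^r)\pi^r}\Big)^2\le1.\qedhere
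\]
\end{proof}

\begin{theorem}\label{affine}
Consider a traffic game with affine travel times and any number of players and routes.
\begin{itemize}
\item[$(i)$] If $\eta\beta\le1$, then under both \eqref{CMS} and \eqref{APD}, almost surely, $x_n^i\to\hat x$ and $\sigma^i(x_n)\to\pi$ for every player $i$.
\item[$(ii)$] For every $\beta>0$, the empirical flow $\bar\lambda_n=\frac1N\sum_i\lambda_n^i$ of \eqref{APD} almost surely satisfies $\limsup_n\chi(\bar\lambda_n)\le1/(N\min_r\pi^r)$.
\end{itemize}
\end{theorem}
\begin{proof}
Put $u^{ir}=x^{ir}-\hat x^r$, $d^{ir}=\sigma^{ir}-\pi^r$ and
\[
f^{ir}=F^{ir}-\hat x^r=-\delta_r\sum_{j\ne i}d^{jr}.
\]
Then $\sum_rf^{ir}/\delta_r=0$, and $\sigma^{ir}=\tau^i\pi^re^{u^{ir}}$ for some $\tau^i>0$. Therefore, with $\bar\sigma=\frac1N\sum_i\sigma^i$,
\begin{equation}\label{supply}
\sum_{i,r}\frac{\sigma^{ir}(1-e^{-u^{ir}})f^{ir}}{\delta_r\pi^r}
=\sum_{i,r}\Big(\frac{d^{ir}}{\pi^r}+1-\tau^i\Big)\frac{f^{ir}}{\delta_r}
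=\sum_i\chi(\sigma^i)-N^2\chi(\bar\sigma).
\end{equation}
Define
\[
W=\sum_{i,r}\frac{\psi(-u^{ir})}{\delta_r\pi^r},\qquad V=\sum_{i,r}\frac{\lambda^{ir}\psi(-u^{ir})}{\delta_r\pi^r}.
\]
Differentiate $W$ along \eqref{ode1} and $V$ along \eqref{ode2}. Using \eqref{supply} and the identity $e^u[\psi(-u)-u(1-e^{-u})]=-\psi(u)$, we obtain
\begin{align}
\dot W&=-N^2\chi(\bar\sigma)+\sum_i\Big[\chi(\sigma^i)-\tau^i\sum_r\frac{u^{ir}(e^{u^{ir}}-1)}{\delta_r}\Big],\notag\\
\dot V+V&=-N^2\chi(\bar\sigma)+\sum_i\Big[\chi(\sigma^i)-\tau^i\sum_r\frac{\psi(u^{ir})}{\delta_r}\Big].\label{Vdot}
\end{align}

$(i)$ Here $\delta_r\le1$. Since $u(e^u-1)>\psi(u)$ for $u\neq0$, Lemma~\ref{ineq} gives $\dot W<0$ whenever $W>0$, and $\dot V\le-V$. The derivative of $W$ or $V$ vanishes where that function is maximal on a compact invariant set. So $u=0$ on every such set, and in particular on the limit set of the process.

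$(ii)$ Take a complete orbit in the limit set. By \eqref{Vdot} and the bound $\chi\le1/\min_r\pi^r$,
\[
0\le V(0)=\int_{-\infty}^0e^t(\dot V+V)\,dt\le\frac N{\min_r\pi^r}-N^2\int_{-\infty}^0e^t\chi(\bar\sigma)\,dt.
\]
Since $\bar\lambda(0)=\int_{-\infty}^0e^t\bar\sigma\,dt$, Jensen's inequality concludes the proof.
\end{proof}

\begin{remark}
Some bound on $\eta\beta$ is needed for the stability of $\hat x$. With two identical routes, the linearization of \eqref{ode2} at the symmetric rest point has the eigenvalue $\eta\beta/2-1$.
\end{remark}

\section{Nonconvergence}\label{sec:non}
We now allow general travel times.

\begin{theorem}\label{main}
Let $\beta>0$ and $\gamma\in(0,1/2)$. There exist a traffic game with positive and strictly increasing travel times, a player $i$ and a route $r$ with the following property. Under \eqref{APD}, from any initial perceptions, with positive probability
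\[
\liminf_n\lambda_n^{ir}<\gamma,\qquad\limsup_n\lambda_n^{ir}>1-\gamma,
\]
the same inequalities hold for $\sigma^{ir}(x_n)$, and $\mathcal L(x_n,\lambda_n)$ contains no rest point. This remains true for all sufficiently close travel times.
\end{theorem}

\begin{theorem}\label{main2}
For every $\beta>0$ there is a traffic game with six routes in which, under \eqref{CMS} and from any initial perceptions, $\sigma(x_n)$ fails to converge with positive probability.
\end{theorem}

Call a trap for \eqref{ode2} \emph{oscillating} if, for some fixed $i$ and $r$, every solution starting in it has $\lambda^{ir}<\gamma$ at some time in $[0,T_1]$ and $\lambda^{ir}>1-\gamma$ at another. Theorem~\ref{main} will follow from the existence of such a trap. We first show that the players may be given different sets of routes. We then find a trap for an idealized system, and realize that system in a game.

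\subsection{Restricted route sets}
In a \emph{restricted game}, each player may use only some of the routes, called \emph{admissible} for her. The other routes are \emph{forbidden}. If $r$ is admissible for $N_r$ players, $c^r(k)$ is specified for $k\le N_r$. For large $M$, let $\Gamma_M$ be the traffic game in which everyone may use every route and $c^r(k)=M$ for $k>N_r$.

\begin{lemma}\label{excl}
In $\Gamma_M$, let the admissible perceptions range over a fixed compact set and the forbidden ones over $[-2M,-\sqrt M]$. For large $M$ the following hold.
\begin{itemize}
\item[$(a)$] If $r$ is forbidden for $i$, then $e^{-3M}<\sigma^{ir}=O(e^{-\sqrt M})$ and $-2M<F^{ir}<-\sqrt M$.
\item[$(b)$] If $r$ is admissible for $i$, then $F^{ir}$ is within $O(Me^{-\sqrt M})$, in the $C^1$ norm, of its counterpart in the restricted game.
\item[$(c)$] The first derivatives of $F$ are $O(M)$. Those with respect to forbidden perceptions are $O(Me^{-\sqrt M})$.
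\end{itemize}
If the restricted game has an oscillating trap, then so does $\Gamma_M$ for large $M$.
\end{lemma}
\begin{proof}
The bounds on $\sigma^{ir}$ are immediate. With a probability bounded below independently of $M$, all $N_r$ admissible users choose $r$. Any other user of $r$ then pays $M$, which gives $(a)$.

Conditionally on no opponent choosing a forbidden route, the opponents play as in the restricted game. Every other term of $F^{ir}$ contains a forbidden probability and has a coefficient $O(M)$. Together with $|\partial\sigma^{jr}/\partial x^{jr'}|\le\min(\sigma^{jr},\sigma^{jr'})$, this gives $(b)$ and $(c)$.

Let $K$ be an oscillating trap of the restricted game. In both games, omit one admissible frequency per player from the coordinates. Take the product of $K$ with one rectangle $[-2M,-\sqrt M]\times[e^{-3M},1/M]$ for each forbidden pair $(x^{ir},\lambda^{ir})$. While the admissible coordinates stay in a fixed compact neighborhood of the forward orbit of $K$, the field points strictly into the rectangles, by $(a)$. By $(a)$ and $(b)$, the equations for the admissible coordinates converge uniformly to those of the restricted game. The argument of Remark~\ref{persist} applies.
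\end{proof}

\subsection{A circulating pulse}
Suppose that both routes of a player improve by the same large amount. The route she is currently using more than her historical average is updated faster. It then looks better, so she uses it still more. A common improvement thus amplifies a small difference in perceptions. We arrange such amplifiers in a ring.

Let $L=1000$, let $B$ be large, and put $D=e^{B/2}$ and $\Theta=e^{3B/4}$. For each \emph{cell} $i\in\mathbb Z/L\mathbb Z$, consider
\begin{equation}\label{ring}
\begin{aligned}
\dot u_i&=(v_i-Bh_i)(u_i-l_i)-u_i-h_i-Dh_{i+1},\\
\dot l_i&=u_i-l_i,\qquad\dot v_i=Bh_i-v_i.
\end{aligned}
\end{equation}
Here $h_i(t)\in[0,1]$ is measurable, with $h_i=1$ when $s_i>0$ and $h_i=0$ when $s_i<0$, where
\[
s_i=u_{i-1}+u_i/D-\Theta.
\]
In the game, $Bh_i$ will be a delay common to two routes and $v_i$ its perceived value. The variables $u_i$ and $l_i$ will be rescaled deviations of a mixed action and of an empirical frequency.

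\begin{lemma}\label{pulse}
For large $B$ there is a nonempty compact set $K_0$ such that every solution of \eqref{ring} starting in $K_0$ is in its interior at a time $T\in[100B,200B]$. On $[0,T]$, each $s_i$ has at most two zeros. Moreover, $h_{L-1}=0$ on $[0,4B]$, and $h_{L-1}=1$ on some subinterval of $[0,T]$ of length $B/10$.
\end{lemma}
\begin{proof}
Put $w_i=u_i-v_il_i$ and $\rho_i=(u_i^2+l_i^2)^{1/2}$. We use two sets of facts.

(F1) While $h_i=0$,
\[
\dot v_i=-v_i,\qquad\dot w_i=-w_i-Dh_{i+1},\qquad\dot u_i=(v_i-2)u_i+w_i-Dh_{i+1}.
\]
Each of the bounds $|v_i|\le1/6$ and $|w_i|\le2D$ is preserved and becomes strict. When both hold, $\frac d{dt}|u_i|\le-\frac32|u_i|$ as long as $|u_i|\ge\Theta/4$. Also $\dot\rho_i\le-\rho_i/4+Dh_{i+1}$, directly from \eqref{ring}.

(F2) While $h_i=1$ and $h_{i+1}=0$, put $\tilde u=u_i+1$, $\tilde l=l_i+1$ and $g=v_i-B$. Then $g$ and $\tilde u-g\tilde l$ are multiples of $e^{-t}$, and
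\[
\tfrac d{dt}\tilde l=\tilde u-\tilde l,\qquad\tfrac d{dt}\big[(\tilde u-\tilde l)^2+\tilde l^2\big]=2(g-2)(\tilde u-\tilde l)^2.
\]
If initially $-2B\le g\le2$, then $(\tilde u,\tilde l)$ stays within a constant multiple of its initial size. If that size is $O(1)$, it follows that $\tilde u$, $\tilde l$ and $g$ are $O(B(1+t)e^{-t})$ after time $t$.

Let $K_j$ be the set defined by the following conditions.
\begin{itemize}
\item In cell $j$: $|u+1|\le B^{-3}$, $|l+1|\le B^{-3}$ and $|v-B|\le1$.
\item In cell $j-k$, for $1\le k<L$: $|v|\le1/6$, $|w|\le2D$ and $\rho\le e^{3B-kB/50}$. In addition, $2\Theta\le u\le4\Theta$ if $k=1$, and $|u|\le\Theta/2$ if $k\ge2$.
\end{itemize}
This set is nonempty and compact, and on it $\rho_{j+1}\le1$. We show that a solution starting in $K_j$ reaches the interior of $K_{j+1}$ in three phases. We first compute with the stated values of $h$, and then check the signs of the $s_i$.

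{\sc Phase 1:} $h_j=1$ and all other $h_i$ vanish. By (F2), $u_j$ and $l_j$ remain $-1+O(B^{-3})$. By (F1), $u_{j-1}$ decreases. Since $4e^{-3/2}<1$, $s_j$ reaches zero within one unit of time. Reset the clock to $0$ at this moment.

{\sc Phase 2:} all $h_i$ vanish. Put $b=v_j(0)=B+O(1)$ and $\kappa=w_j(0)/b=1-1/b+O(B^{-3})$. Then $v_j=be^{-t}$ and $w_j=\kappa v_j$, so that $\dot u_j=(v_j-2)(u_j+\kappa)+2\kappa$. With $G(t)=b(1-e^{-t})-2t$, this gives
\[
u_j(t)+\kappa=e^{G(t)}\Big[-\frac1b+O(B^{-3})+2\kappa\int_0^te^{-G}\Big].
\]
On $[0,2]$ we have $0\le G(t)\le bt$. Hence $u_j=O(1)$ on $[0,2/b]$, and the bracket lies between $1/(2b)$ and $4$ on $[2/b,2]$. Since $G(2)>0.8B$ and $|u_{j+1}|\le1$, the function $s_{j+1}$ has a first zero $t_1<2$. At that time $G(t_1)=\log\Theta+O(\log B)$.

{\sc Phase 3:} $h_{j+1}=1$ and all other $h_i$ vanish. We still have $|w_j|<2D$. As long as $u_j\ge\Theta/2$ and $t\le B$, (F1) gives
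\[
\dot u_j/u_j=v_j-2+O(D/\Theta),\qquad\text{hence}\qquad\log u_j=G+O(\log B).
\]
Now $v_j(t_1)\ge be^{-2}$. So $\dot u_j\ge u_j/2$ until $v_j$ has fallen to $3$, which happens at time $\log(b/3)$. From then on $\log u_j=B-2t+O(\log B)$. Thus $u_j$ first comes back down to $3\Theta$ at a time $t_2=B/8+O(\log B)$. Meanwhile (F2) applies to cell $j+1$.

We check the signs. On $(t_1,t_2]$ we have $u_{j+1}=O(1)$ and $\dot u_{j+1}=O(B)$, so $s_{j+1}>0$. On $(0,t_2]$, both $|u_j|$ and $|\dot u_j|$ are at most $e^{B+O(\log B)}=o(D\Theta)$. So $s_j$ decreases while $u_{j-1}\ge\Theta/4$, and it is negative afterwards. For $i\notin\{j,j+1\}$ we always have $u_{i-1}\le\Theta/2$ and $|u_i|\le4\Theta$, so $s_i<0$. Near each of the two switching times, the derivative of the vanishing $s_i$ has a fixed strict sign, whatever the value of $h_i\in[0,1]$. Therefore every solution follows these phases.

At time $t_2$, all inequalities defining $K_{j+1}$ hold strictly. For cell $j+1$ this follows from (F2). For cell $j$ we have $u_j=3\Theta$, $v_j=be^{-t_2}$, $|w_j|<2D$ and $\rho_j\le e^{B+O(\log B)}$. For the other cells use (F1): $\rho$ increases by at most $D$ in Phase 1, and only in cell $j-1$, after which it is multiplied by at most $e^{-t_2/4}<e^{-B/40}$.

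The passage from $K_j$ to $K_{j+1}$ takes less than $B/5$, and Phase 3 alone lasts more than $B/10$. The lemma follows by making $L$ passages.
\end{proof}

In particular, $h_i$ is constant on each of at most three intervals covering $[0,T]$. On each of them $|v_i-Bh_i|$ decays like $e^{-t}$ from a value at most $B+1$. Hence
\begin{equation}\label{TV}
\int_0^T|v_i-Bh_i|\,dt<4B.
\end{equation}

We add to \eqref{ring} an \emph{observer}. She follows \eqref{ode2} with two routes, whose payoffs are $-Bh_{L-1}$ and $-B/2$. Let $x,x'$ be her perceptions, and let $\sigma,\lambda$ refer to her first route. Let $K'$ be the product of $K_0$ with the box
\[
|x+B/2|\le B,\qquad|x'+B/2|\le1,\qquad e^{-2B}\le\lambda\le1-e^{-2B}.
\]

\begin{lemma}\label{observer}
For large $B$, the set $K'$ is an oscillating trap for the extended system.
\end{lemma}
\begin{proof}
The field points strictly into the box, so $K'$ is a trap. While $h=h_{L-1}$ is constant, $\lambda(x+Bh)$ is a multiple of $e^{-t}$. Thus $\lambda|x+Bh|\le2Be^{-t}$, with time counted from the start of such an interval.

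On $[3B,4B]$ this gives $|x|\le1$, so $1-\sigma\le e^{2-B/2}$ and $\lambda(4B)>1-\gamma$.

Now consider the second half of an interval of length $B/10$ on which $h=1$. Whenever $\lambda\ge e^{-B/40}$ there, we have $|x+B|\le1$, so $\sigma\le e^{2-B/2}$ and $\dot\lambda\le-\lambda/2$. At the end of the interval, $\lambda\le e^{-B/40}<\gamma$.
\end{proof}

\subsection{A traffic game carrying the pulse}
\begin{proposition}\label{realize}
There is a restricted game for which \eqref{ode2} has an oscillating trap.
\end{proposition}

The construction is guided by the usual analogy between traffic and electrical networks. A very large group of players with two routes keeps the difference of their travel times constant, like a wire. On a route with an exponential travel time, players who use it with different probabilities feel the congestion with different strengths, and this provides a transformer.

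\begin{proof}
Fix $B$ as in Lemmas~\ref{pulse} and \ref{observer}; all constants may now depend on $B$. We will choose a small $\eps$, then a large integer $\nu$, then a large integer $m$. Put
\[
\ell(p)=\log\frac p{1-p},\qquad\omega(p)=\frac1{\eps+p},\qquad\alpha=\frac DB,\qquad\alpha'=\frac{D+1}B.
\]
Define $q_0,p_\ra,p_\rb\in(0,1)$ by
\begin{equation}\label{probs}
\frac{q_0}{1-q_0}=\frac{\alpha-1}{\alpha'-1},\qquad\frac1{p_\ra}=\alpha+\frac1{1-q_0},\qquad\frac1{p_\rb}=\alpha'+\frac1{q_0}.
\end{equation}
Substitution shows that $\ell(q_0)=\ell(p_\rb)-\ell(p_\ra)$.

\medskip
{\sc Step 1. The game.} Each cell $i$ has four routes $\ra_i,\rb_i,\rc_i,\rg_i$, and there are two further routes $\ro,\ro'$. Every player has a first and a second admissible route. Cell $i$ has an \emph{active group} of $\nu$ players with routes $(\rb_i,\ra_i)$. It also has five \emph{bridges}, which are groups of $m$ players. We list their two routes and the \emph{reference probability} of the first:
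\begin{equation}\label{bridges}
(\ra_i,\rg_i,p_\ra),\quad(\ra_i,\rg_{i+1},\eps^2),\quad(\rb_i,\rg_i,p_\rb),\quad(\rb_i,\ro,\eps^2),\quad(\rc_i,\rg_i,\eps^2).
\end{equation}
A single observer has the routes $(\rg_{L-1},\ro')$. The travel times are
\[
c^r(k)=C_r+\delta_r(k-1)+\mu_r(1+1/\eps)^{k-1}.
\]
Here $\delta_r=\eps$ on the routes $\ra_i,\rb_i,\rg_i$, and $\mu_r>0$ on the routes $\ra_i,\rb_i,\rc_i$. All other $\delta_r$ and $\mu_r$ vanish, and $C_{\ro'}=B/2$. Put
\[
Y_r=C_r+\delta_r\sum_j\sigma^{jr},\qquad E_r=\eps\mu_r\prod_j(1+\sigma^{jr}/\eps),\qquad V_i=Y_{\rg_i}.
\]
For a player who uses $r$ with probability $p$, the expected travel time on $r$ is exactly
\begin{equation}\label{cost}
Y_r-\delta_rp+\omega(p)E_r.
\end{equation}
Call a bridge $(r,r',p)$ \emph{balanced} if
\begin{equation}\label{balance}
Y_r-\delta_rp+\omega(p)E_r+\ell(p)=Y_{r'}-\delta_{r'}(1-p),
\end{equation}
that is, if $p$ is the Logit response to these travel times. Set
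\[
e_\ra=\frac1{\omega(\eps^2)-\omega(p_\ra)},\qquad e_\rb=\frac1{\omega(\eps^2)-\omega(p_\rb)},\qquad e_\rc=\frac1{\omega(\eps^2)}.
\]
All three numbers are $\eps+O(\eps^2)$.

We choose reference values $Y^\circ_r,E^\circ_r$, the same in every cell. Take $V^\circ=B/2$, $E^\circ_\rb=e_\rb B/2$ and $E^\circ_\rc=e_\rc B/2$. The five equations \eqref{balance} then determine $Y_\ra^\circ,E_\ra^\circ,Y_\rb^\circ,Y_\ro^\circ,Y_\rc^\circ$. In particular $E_\ra^\circ=e_\ra(2\log(1/\eps)+O(1))>0$. Since $Y_\rc$ and $Y_\ro$ are constants, balance of all bridges implies
\begin{equation}\label{E}
E_{\ra_i}=E^\circ_\ra+e_\ra(V_{i+1}-V_i),\qquad E_{\rb_i}=e_\rb(B-V_i),\qquad E_{\rc_i}=e_\rc V_i.
\end{equation}
Then $0<V_i<B$, and every $E_r$ is $O(\eps\log(1/\eps))$. By \eqref{cost} and \eqref{balance}, an active player of cell $i$ who uses $r\in\{\ra,\rb\}$ with probability $p$ then expects the travel time
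\[
\Gamma_r(p,V)=V_i-\ell(p_r)+\eps(2p_r-1-p)+(\omega(p)-\omega(p_r))E_{r_i},
\]
with $E_{r_i}$ given by \eqref{E}. We use this formula for all $V\in[0,B]^L$. By the intermediate value theorem there is $q=q(\eps)\to q_0$ such that
\[
\ell(q)=\Gamma_\ra(1-q,0)-\Gamma_\rb(q,0).
\]
Define the reference probability $q^\circ$ of the active players by
\[
\ell(q^\circ)=\ell(q)+\eps u^\circ,\qquad u^\circ=D\Theta/(D+1),
\]
and let that of the observer be $1/2$. For given $\nu$ and $m$, choose $C_r$ and $\mu_r$ so that $(Y_r,E_r)=(Y_r^\circ,E_r^\circ)$ when all players use their reference probabilities. This defines the game.

Until Step 5 we work on the invariant subspace where all members of each group have the same state.

\medskip
{\sc Step 2. Infinite bridges.} Define the excess flow of a bridge by $J=m(\sigma-p)$, and that of the active group of cell $i$ by $A_i=\nu(\sigma-q^\circ)$. In both cases $\sigma$ is the probability of the first route. An excess flow is added to the expected load of the first route and subtracted from that of the second.

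The difference $Y_r-Y_r^\circ$ is $\delta_r$ times the total excess load of $r$. As $m\to\infty$ with $J$ bounded, a bridge contributes $\omega(p)J+O(1/m)$ to $\log(E_r/E_r^\circ)$ on its first route. By the mean value theorem, an active group contributes $\pm\omega(\bar p)A_i$, where $\bar p$ lies between its current and reference probabilities of $r$.

Drop the terms $O(1/m)$, and fix the mixed actions of the active groups and of the observer. Then $Y_r$ and $\log E_r$ are affine in the vector $J$. They determine $J$, because $\omega(\eps^2)$ differs from $\omega(p_\ra)$ and $\omega(p_\rb)$. Hence
\[
\Psi(J)=\sum_{\delta_r>0}\frac{(Y_r-Y_r^\circ)^2}{2\eps}+\sum_{\mu_r>0}(E_r-E_r^\circ\log E_r)
\]
is coercive and has a positive definite Hessian. Its partial derivative for a bridge is the left side of \eqref{balance} minus the right side. So exactly one vector $J^*$ balances all bridges. It is a smooth and bounded function of the fixed mixed actions.

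The \emph{reduced system} consists of the equations \eqref{ode2} for the active groups and the observer, with travel times evaluated at $J^*$.

\medskip
{\sc Step 3. The reduced system is close to the ring.} For the active group of cell $i$, define coordinates by
\[
x^\rb-x^\ra=\ell(q)+\eps u_i,\qquad\lambda^\rb=q+\eps q(1-q)l_i,\qquad x^\ra=-\Gamma_\ra(1-q,0)-v_i,
\]
and put $h_i=V_i/B$. The following estimates hold as $\eps\to0$, uniformly in $\nu$ and for $(u,l,v)$ in a bounded set. First, $\sigma^\rb=q+\eps q(1-q)u_i+O(\eps^2)$, and $\partial_p\Gamma_r=O(\eps\log(1/\eps))$ in the relevant range. Then \eqref{probs} and \eqref{E} give
\begin{align*}
\Gamma_\ra(\sigma^\ra,V)&=\Gamma_\ra(1-q,0)+V_i-\eps\alpha(V_{i+1}-V_i)+o(\eps),\\
\Gamma_\rb(\sigma^\rb,V)&=\Gamma_\rb(q,0)+V_i+\eps\alpha'V_i+o(\eps).
\end{align*}
Consequently
\begin{align*}
F^\ra-x^\ra&=v_i-Bh_i+O(\eps),\\
(F^\rb-x^\rb)-(F^\ra-x^\ra)&=-\eps(u_i+h_i+Dh_{i+1})+o(\eps),\\
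\sigma^\rb/\lambda^\rb-\sigma^\ra/\lambda^\ra&=\eps(u_i-l_i)+o(\eps),
\end{align*}
and both ratios $\sigma/\lambda$ are $1+O(\eps)$. Substituting in \eqref{ode2} yields the equations \eqref{ring} up to $o(1)$. The observer's payoffs are $-Bh_{L-1}+O(\eps)$ and $-B/2$.

It remains to relate $h_i$ to the sign of $s_i$. Let $J_i^1,\dots,J_i^5$ be the balanced flows, in the order \eqref{bridges}. Write $\simeq$ for equality up to a term bounded by a constant that depends on $\eps$ but not on $\nu$. By \eqref{balance} and \eqref{E}, all $Y_r$ and $\log E_{\ra_i}$ are bounded in this sense. The loads of $\ra_i$, $\rb_i$ and $\rg_i$ therefore satisfy
\[
J_i^1+J_i^2\simeq A_i,\qquad J_i^3+J_i^4\simeq-A_i,\qquad J_i^1+J_i^3+J_i^5+J_{i-1}^2\simeq0.
\]
It follows that $J_i^5\simeq J_i^2+J_i^4-J_{i-1}^2$. Next use the expressions for $\log E_r$ on $\ra_i,\rb_i,\rc_i$, and eliminate $J_i^1$ and $J_i^3$. By \eqref{probs} and \eqref{E},
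\begin{gather*}
J_i^2\simeq-\eps(\alpha+o(1))A_i,\qquad J_i^5\simeq e_\rc\log V_i,\\
J_i^4\simeq\eps(\alpha'+o(1))A_i+e_\rb\log(B-V_i).
\end{gather*}
Finally, $A_i=\nu\eps\,q_0(1-q_0)(u_i-u^\circ+o(1))$. Combining these relations gives
\begin{equation}\label{switch}
e_\rc\log V_i-e_\rb\log(B-V_i)\simeq\nu\eps^2\big(q_0(1-q_0)\,\alpha\,s_i+o(1)\big).
\end{equation}
Choose $\nu=\nu(\eps)$ so that $\nu\eps^2\to\infty$ and the error hidden in \eqref{switch} is $o(\nu\eps^2)$. Then $h_i\to1$ where $s_i$ is bounded below by a positive constant, and $h_i\to0$ where it is bounded above by a negative one.

On $[0,200B]$, solutions of the equations \eqref{ring} starting in $K_0$ are bounded uniformly over all inputs $h\in[0,1]^L$, so one bounded set suffices in these estimates. Take solutions of the reduced systems starting in $K'$, with $\eps\to0$. A subsequence converges uniformly, and the corresponding $h$ converge weakly. The equations are affine in $h$, so the limit solves the ring system with its observer. By Lemma~\ref{observer} and Remark~\ref{persist}, $K'$ is an oscillating trap for the reduced system when $\eps$ is small.

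Each limit $s_i$ has finitely many zeros before the return time, so $h$ converges almost everywhere up to that time. The same argument therefore shows that the return time $T\in[100B,200B]$ can be chosen so that \eqref{TV} holds.

\medskip
{\sc Step 4. Finite bridges.} For a bridge $(r,r',p)$ use the coordinates $J$, $\Lambda=m(\lambda^r-p)$ and $y=\delta_{r'}(1-p)-x^{r'}$. Since $x^r-x^{r'}=\ell(p+J/m)$, the equations \eqref{ode2} become
\begin{gather*}
\tfrac1m\dot J=-p(1-p)\,\partial_J\Psi+O(1/m),\\
\dot\Lambda=J-\Lambda,\qquad\dot y=Y_{r'}-y+O(1/m).
\end{gather*}
All right sides are smooth in the state and in $1/m$. With the other variables frozen, the limiting fast equation is a gradient flow of $\Psi$. Its equilibrium $J^*$ is globally asymptotically stable and linearly stable.

Tikhonov's theorem \cite[Chapter 11]{khalil} now gives the following on $[0,200B]$, uniformly over compact sets of initial conditions. As $m\to\infty$, the variables other than $J$ converge uniformly to the solution obtained by setting $J=J^*$. The vector $J$ stays bounded, and $J-J^*\to0$ uniformly away from $t=0$.

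Let $K''$ be the set where the active groups and the observer are in $K'$, and each bridge satisfies
\[
|J-J^*|\le1,\qquad|\Lambda|\le1+\sup|J^*|,\qquad|y-Y^\circ_{r'}|\le B.
\]
In the limit these three inequalities are strict at positive times. As in Remark~\ref{persist}, for large $m$ the set $K''$ is an oscillating trap within the symmetric subspace.

\medskip
{\sc Step 5. Individual players.} We show that the members of a group stay together. As is standard for synchronized systems \cite{pc}, we linearize across the symmetric subspace.

Call a perturbation \emph{transverse} if it sums to zero within each group and leaves the observer unchanged. To first order it changes no $Y_r$ or $E_r$, so its linearized equations decouple across players. Consider a player with routes $(r,r')$. Let $p$ be her reference probability, or $q$ if she is active. Let $\xi_1,\xi_2,\xi_3$ be the variations of $x^r-x^{r'}$, $\lambda^r/(p(1-p))$ and $x^{r'}$. With $g=F^{r'}-x^{r'}$, linearizing \eqref{ode2} and \eqref{cost} gives
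\[
\dot\xi=\big(g(\xi_1-\xi_2)-\xi_1,\ \ \xi_1-\xi_2,\ \ -pg(\xi_1-\xi_2)-\xi_3\big)+R(t)\xi.
\]
The matrix $R$ collects three kinds of terms.
\begin{itemize}
\item Terms due to $\sigma^r-p$ and $\lambda^r-p$.
\item Terms due to $(F^r-x^r)-g$.
\item Terms due to the player's own probability in \eqref{cost}. In the limit they have size $O\big(p(1-p)(\eps+\omega(p)^2E_r)\big)$.
\end{itemize}
For fixed $\eps$ and $\nu$, all of them are bounded independently of $m$. For $t>0$ and $m\to\infty$, the first two kinds tend to zero for a bridge, by \eqref{balance}, and to $O(\eps)$ for an active group, by Step 3. The third kind is $O(\eps\log(1/\eps))$, because $p\,\omega(p)^2$ is bounded for each value of $p$ that occurs, including $p=\eps^2$. Taking $\eps$ small and then $m$ large, we get $\int_0^T\|R\|\,dt\le1$.

We also have $\int_0^T|g|\,dt\le8B$. Indeed, as $m\to\infty$, $g$ tends to $v_i-V_i+O(\eps)$ for an active group and to $y-Y_{r'}$ for a bridge. If $r'=\rg_i$, the latter differs from $v_i-V_i$ by at most $2Be^{-t}$. If $r'=\ro$, it is at most $Be^{-t}$ in absolute value. So the bound follows from \eqref{TV}.

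Now
\begin{align*}
\xi\cdot\dot\xi&=g(\xi_1-p\xi_3)(\xi_1-\xi_2)-(\xi_1^2-\xi_1\xi_2+\xi_2^2+\xi_3^2)+\xi\cdot R\xi\\
&\le\big(2|g|-\tfrac12+\|R\|\big)|\xi|^2.
\end{align*}
Since $T\ge100B$, we obtain $|\xi(T)|\le e^{16B-50B+1}|\xi(0)|\le\frac14|\xi(0)|$.

Thus every $z\in K''$ has a time $T\in[100B,200B]$ at which $\phi_T(z)$ is interior to $K''$ and $\nabla\phi_T(z)$ contracts transverse vectors by a factor less than $1/2$. Both properties are open in $z$, so finitely many times $T$, each valid on a compact piece of $K''$, suffice. By Taylor's formula, for small $\varrho>0$ the set
\[
\{z+\xi:\ z\in K'',\ \xi\text{ transverse},\ |\xi|\le\varrho\}
\]
is an oscillating trap in the full state space of the restricted game.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{realize} and Lemma~\ref{excl}, some traffic game has an oscillating trap. By Remark~\ref{persist}, so do all nearby games. We may therefore take the travel times strictly increasing and, after adding a constant, positive.

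By Lemmas~\ref{attr} and \ref{reach}, with positive probability every forward orbit in $\mathcal L(x_n,\lambda_n)$ meets the trap. The limit set is invariant, so it then contains points with $\lambda^{ir}<\gamma$ and points with $\lambda^{ir}>1-\gamma$, and it contains no rest point. The inequalities for the mixed action follow because $\lambda_n^{ir}-\frac1n\sum_{k<n}\sigma^{ir}(x_k)\to0$ almost surely.
\end{proof}

\subsection{The unadjusted procedure}
For \eqref{CMS} the updating rates differ even at equilibrium, and a linear analysis is enough. The next result also shows that Theorem~\ref{affine}$(i)$ does not extend to restricted games.

\begin{proposition}\label{six}
There are restricted games with six routes, affine travel times of arbitrarily small slopes and a unique Logit equilibrium in which, under \eqref{CMS}, $\sigma(x_n)$ almost surely fails to converge.
\end{proposition}
\begin{proof}
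The routes are $0,\dots,5$. Route $k$ has slope $\delta_k=4^k\delta$, where $0<\delta<4^{-5}$. For $k=1,\dots,5$, group $k$ has $m$ players with admissible routes $k$ and $k-1$. Choose the constant terms of the travel times one after another so that there is a rest point $x_*$ at which group $k$ uses route $k$ with probability $p=1/17$. Put $q=16/17$.

\emph{Uniqueness.} Let $\Delta x$ and $\Delta\sigma$ be the differences between two rest points. The Logit rule and the equation $x=F(x)$ give
\[
|\Delta\sigma|^2\le\Delta\sigma\cdot\Delta x=\sum_r\delta_r\Big[\sum_i(\Delta\sigma^{ir})^2-\Big(\sum_i\Delta\sigma^{ir}\Big)^2\Big]\le\delta_5|\Delta\sigma|^2.
\]
So $\Delta\sigma=0$ and $\Delta x=0$. The same computation for infinitesimal variations shows that $I-\nabla F(x_*)$ is invertible.

\emph{Instability.} Let $\mathcal J$ be the Jacobian of \eqref{ode1} at $x_*$. We seek an eigenvector that is constant on groups, with an eigenvalue $s$ such that $\operatorname{Re}s>0$. Let $d_k$ be the variation of the probability with which group $k$ uses route $k$. Put $d_0=d_6=0$ and $f_k=d_k-d_{k+1}$. Such an eigenvector exists if the system
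\[
\frac{d_k}{pq}=-\frac{p\,\delta_k}{s+p}(mf_k-d_k)+\frac{q\,\delta_{k-1}}{s+q}(mf_{k-1}+d_k),\qquad k=1,\dots,5,
\]
has a nonzero solution. Divide by $m$ and let $m\to\infty$. The system becomes
\[
f_k=\zeta(s)f_{k-1},\qquad\zeta(s)=\frac{4(17s+1)}{17s+16}.
\]
The only constraint on $f$ is $\sum_{k=0}^5f_k=0$. So the limit determinant vanishes exactly when $1+\zeta+\dots+\zeta^5=0$. This happens at $s_0=(2+30\sqrt3\,\mathrm i)/221$, where $\zeta=(1+\sqrt3\,\mathrm i)/2$. By Hurwitz's theorem, for large $m\ge2$ the matrix $\mathcal J$ has a nonreal eigenvalue $s$ with positive real part. Fix such an $m$.

\emph{Noise.} Since $\mathcal J$ commutes with averaging within groups, it has a left eigenvector $y$ for $s$ that is constant on groups. Let $y_k^+$ and $y_k^-$ be its entries for group $k$ on routes $k$ and $k-1$. Let $X_k$ be the number of members of group $k$ who draw route $k$. At $x_*$, the product of $y$ with the noise is a polynomial of degree at most two in $X_1,\dots,X_5$. Its quadratic part is
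\[
-\sum_{k=1}^5X_k\big[y_k^+\delta_k(X_k-X_{k+1})+y_k^-\delta_{k-1}(X_k-X_{k-1})\big],\qquad X_0=X_6=0.
\]
If the polynomial vanished on $\{0,\dots,m\}^5$, we would have $y_k^-=-4y_k^+$ and $y_{k+1}^-=-y_k^+$. Then $y$ would be a multiple of a real vector, which is impossible because $s$ is not real. So some route profile produces a noise vector $\xi$ with $y\cdot\xi\ne0$. By Theorem~\ref{tools}$(c)$, $\PP(x_n\to x_*)=0$.

Finally, if $\sigma(x_n)$ converges, then $\sigma$ and $F$ are constant on the compact invariant set $\mathcal L(x_n)$. By \eqref{ode1}, $x=F$ on this set, so $x_n$ converges to a rest point. This event has probability zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Form $\Gamma_M$ from the game of Proposition~\ref{six}. Let $Q$ be a compact interval containing all payoffs of the restricted game in its interior. Let $K$ be the box where admissible perceptions lie in $Q$ and forbidden ones in $[-2M,-\sqrt M]$. By Lemma~\ref{excl}, for large $M$ the field \eqref{ode1} points strictly into $K$.

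The box contains an attainable point. Indeed, let all players use the same route for a long time, for each route in turn. Since $N>N_r$ and $\sum1/n=\infty$, all perceptions come close to $-M$. Then let every player use each of her two admissible routes for a long time. The process enters $K$, and it stays there as long as only admissible routes are used. By Lemma~\ref{attr} and Theorem~\ref{tools}$(b)$, $\PP(\mathcal L(x_n)\subseteq K)>0$.

Consider any rest points in $K$ as $M\to\infty$. By Lemma~\ref{excl}, their admissible parts converge to $x_*$, and the Jacobians of \eqref{ode1} there converge to $\operatorname{diag}(\mathcal J,0)$. The spectral projections for a small disc around $s$ converge too, as does the noise vector of the profile found above. So for large $M$, Theorem~\ref{tools}$(c)$ applies at every rest point in $K$.

These rest points are isolated. Indeed, by Lemma~\ref{excl} the diagonal blocks of $I-\nabla F$ converge to invertible matrices, and the product of the norms of its two off-diagonal blocks is $O(M^2e^{-\sqrt M})$. So $I-\nabla F$ is invertible at each of them, and there are finitely many. Almost surely, $x_n$ converges to none of them. As in the previous proof, $\sigma(x_n)$ then fails to converge, almost surely on the event $\{\mathcal L(x_n)\subseteq K\}$.
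\end{proof}

\end{document}
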